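\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Large deviations for single class networks]{Sample path large deviations for open, closed and mixed single class queueing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sample path large deviation principle for the queue lengths of any single class network whose primitives obey a large deviation principle with a convex integral rate function. No condition is placed on the domain of this function or on the routing. The result covers every generalized Jackson network with positive inter-arrival and service times, whether open, closed or mixed, without moment, support or density assumptions. We also give a condition on the routing graph under which the result extends to the flows between stations. For Jackson networks this condition is necessary and sufficient.
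\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

We study the sample path large deviation principle (LDP) for single class queueing networks with feedback. The dynamics of such a network change whenever a queue empties, and the routing decisions of a station are indexed by its departures rather than by time. As a result, the queue lengths are not a continuous function of the primitives, and the contraction principle does not apply.

For Jackson networks, the LDP and its rate function are due to Dupuis and Ellis \cite{DE}, Atar and Dupuis \cite{AD} and Ignatiouk-Robert \cite{IR}. Two results beyond the Markov case are the starting point of this paper.

Lelarge \cite{Le} treats autonomous servers and Bernoulli routing. He assumes that the routing matrix has spectral radius less than one and that every station can be reached by exogenous customers. He also assumes that each local rate function of the arrivals and services has a unique zero and a domain that is open on the right. This excludes deterministic and lattice times, and heavy-tailed times with finite mean.

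Puhalskii \cite{Pu07} obtains the same rate function for generalized Jackson networks, that is, for standard servers with renewal primitives. He assumes a spectral radius less than one and exogenous arrivals at every station. The inter-arrival and service times must have an exponential moment, and their distribution functions must have a positive derivative at $0$. This excludes, for example, Erlang times with two or more phases. The same hypotheses are in force in his recent papers \cite{Pu25,Pu26}, which treat delayed renewal processes, the stationary law and optimal paths.

Majewski gave large deviation bounds for single class networks in \cite{Ma04}. In \cite{Ma09} he proved that the set of solutions of the network equations is upper semicontinuous in the primitives, and used this to extend \cite{Pu07}, working on the whole time axis. We know \cite{Ma09} only through its summary, and we make no claim about which of the above hypotheses it already relaxes.

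We show that none of these hypotheses is needed. Theorem \ref{th:Q} gives the LDP for the queue lengths, for both kinds of servers, assuming only the form of the rate function of the primitives. Corollary \ref{co:GJN} applies it to all generalized Jackson networks with positive inter-arrival and service times. The joint LDP for arrivals and departures in \cite{Le} does not extend to this generality. Theorem \ref{th:F} gives a condition under which it does, and shows that the condition is exact for Jackson networks.

Section \ref{s:contr} contains the contraction principle that we use, and Section \ref{s:model} the model and the results. The main proofs are in Sections \ref{s:pl} and \ref{s:ldp}. Auxiliary lemmas and a counterexample are in the appendix.

\subsection*{General methodology}
The fluid equations of a network can have many solutions. As in \cite{Le,Pu07}, we prove the lower bound by approximating a given fluid path with networks whose behaviour is determined by their primitives. We also borrow from \cite{Le} the idea of mixing a little of a reference routing into the routing of the path.

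The approximation itself is different. In \cite{Le} the perturbed path is prescribed, and the servers are sped up to produce it. This requires spare capacity and an exit from the network. We instead prescribe the service rates and let the queues evolve. A station that serves more than the given path routes the excess in the typical way, which costs nothing. A station that serves less only saves routing cost. The resulting recursion is monotone and conserves mass, so it does not increase $\ell^1$ errors in the queue lengths; this last principle is classical \cite{CT}. The departures may be far from those of the given path, but Theorem \ref{th:Q} does not need them to be close.

\subsection*{Notation}
Stations are numbered $1,\dots,K$, and $0$ denotes the exit. We write $|\cdot|$ for the $\ell^1$ norm and $y^\pm$ for positive and negative parts. Inequalities between vectors are coordinatewise, and $0\cdot\infty=0$. The set of probability vectors on $\{0,\dots,K\}$ is $\Delta$, and $\mathsf D(p\|R)=\sum_jp_j\log(p_j/R_j)$ for $p,R\in\Delta$.

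Spaces $\D$ of c\`adl\`ag paths on $\R_+$ carry the $J_1$ topology. Convergence to a continuous path $z$ is then locally uniform, so the tubes $\{z':\sup_{t\le T}|z'(t)-z(t)|<\gamma\}$ form a neighbourhood base at $z$. All LDPs have speed $n$.

\section{A contraction principle for set-valued maps}\label{s:contr}

The following is a variant of \cite[Proposition 1.1]{Le}; see also \cite{Ga,Ma09} for this type of argument. Let $\mathcal E,\mathcal F$ be metric spaces, and let $\Psi$ assign to each $x\in\mathcal E$ a subset of $\mathcal F$.

\begin{proposition}\label{pr:contr}
Let $\{X_n\}$ satisfy an LDP in $\mathcal E$ with good rate function $I$, and let $Y_n\in\Psi(X_n)$ a.s. Let $J:\mathcal F\to[0,\infty]$, and assume the following.
\begin{enumerate}
\item[(a)] If $x_k\to x$, $I(x)<\infty$ and $y_k\in\Psi(x_k)$, then a subsequence of $\{y_k\}$ converges to a point of $\Psi(x)$.
\item[(b)] $J(y)\le I(x)$ whenever $y\in\Psi(x)$.
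\item[(c)] If $J(y)<\infty$, $O$ is a neighbourhood of $y$ and $\eta>0$, then there is $x$ with $I(x)\le J(y)+\eta$ and $\Psi(x)\subset O$.
\end{enumerate}
Then $\{Y_n\}$ satisfies an LDP with good rate function $J$.
\end{proposition}

\begin{proof}
Put $J'(y)=\inf\{I(x):y\in\Psi(x)\}$. By (a) and the goodness of $I$, the level sets of $J'$ are compact. Let $C\subset\mathcal F$ be closed and $\Lambda=\{x:\Psi(x)\cap C\ne\emptyset\}$. By (a), every $x\in\overline\Lambda$ with $I(x)<\infty$ lies in $\Lambda$. Hence
\[
\limsup\tfrac1n\log\Prob(Y_n\in C)\le-\inf_{\overline\Lambda}I=-\inf_CJ'.
\]
Let $O$ be open, $I(x)<\infty$ and $\Psi(x)\subset O$. By (a), $\Psi(x')\subset O$ for all $x'$ near $x$, so $\liminf\frac1n\log\Prob(Y_n\in O)\ge-I(x)$. With (c), this gives the lower bound with $J$. Applying both bounds to small balls around $y$ gives $J'(y)\le J(y)$, since $J'$ is lower semicontinuous. Finally, $J\le J'$ by (b).
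\end{proof}

\section{Single class networks: description and large deviations results}\label{s:model}

\subsection{General setting}
A \emph{network} is a quadruple $x=(q,N,S,P)$. Here $q\in\R_+^K$ is the initial state, and $N_i$, $S_i$, $P_{ij}$ ($1\le i\le K$, $0\le j\le K$) are non-decreasing c\`adl\`ag functions vanishing at $0$. They describe the exogenous arrivals, the service and the routing: $P_{ij}(u)$ is the part of the first $u$ departures from $i$ that goes to $j$. The space of networks has the product topology.

The queue lengths $Q$, the flows $F$ and the departures $D$ are related by
\begin{equation}\label{eq:bal}
F_{ij}=P_{ij}\circ D_i,\qquad Q_i=q_i+N_i+\sum_{j=1}^KF_{ji}-D_i\ge0,
\end{equation}
where $D_i$ is non-decreasing, c\`adl\`ag and vanishes at $0$. An \emph{idleness process} for station $i$ is a non-decreasing function that vanishes at $0$ and is constant on every interval on which $Q_i>0$. We fix one of the following two service rules.
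\begin{itemize}
\item \emph{Autonomous service}: $S_i-D_i$ is an idleness process for $i$.
\item \emph{Standard service}: $D_i=S_i\circ B_i$, where $B_i$ is non-decreasing and $t-B_i(t)$ is an idleness process for $i$.
\end{itemize}
We write $\Psi(x)$ for the set of pairs $(Q,F)$ that satisfy \eqref{eq:bal} and the service rule for some $D$.

The reflection equation of \cite{Le} yields the first rule. The usual single server dynamics \cite{CM}, in which $B_i(t)=\int_0^t\one_{\{Q_i(s)>0\}}ds$, yield the second.

\subsection{Stochastic assumptions}\label{s:sto}
Let $X_n$ be random networks, and let $(Q_n,F_n)$ be any random elements with $(Q_n,F_n)\in\Psi(X_n)$ a.s. Our only assumption is the following.

\smallskip
\noindent\textbf{(A)} \emph{The sequence $\{X_n\}$ satisfies an LDP with a good rate function of the form
\begin{equation}\label{eq:I}
I(x)=I^0(q)+\int_0^\infty\Big(\ell(\dot N,\dot S)+\sum_{i=1}^Kr_i(\dot P_i)\Big)dt
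\end{equation}
for absolutely continuous $N,S,P$, and $I(x)=\infty$ otherwise. The functions $I^0,\ell,r_i$ take values in $[0,\infty]$. The functions $\ell$ and $r_i$ are convex and lower semicontinuous, and $r_i=\infty$ off $\Delta$. Under standard service, where each server has its own clock, $\ell(\nu,\sigma)=a(\nu)+\sum_ig_i(\sigma_i)$ with non-negative convex $a$ and $g_i$.}
\smallskip

Since $I$ has a zero, we can fix a zero $(\lambda,\mu)$ of $\ell$ and a zero $R_i$ of each $r_i$. These need not be unique. Also, $\ell$ is superlinear. Indeed, suppose that $|w_k|\to\infty$ while $\ell(w_k)/|w_k|$ stays bounded. The paths $(N,S)$ with slope $w_k$ up to time $1/|w_k|$ and slope $(\lambda,\mu)$ afterwards would have bounded cost and no convergent subsequence.

The main example is a \emph{generalized Jackson network}. Each station has i.i.d.\ service times. It has either i.i.d.\ inter-arrival times or no exogenous arrivals. Its routing decisions are i.i.d.\ with a law $R_i\in\Delta$. All these sequences and the initial state are independent. We obtain $X_n$ by replacing each counting function $C$ by $C(n\,\cdot)/n$ and dividing the initial state, which may depend on $n$, by $n$.

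For a random variable $\xi$ with values in $(0,\infty)$, put
\begin{equation}\label{eq:g}
\alpha(\theta)=\log\E e^{\theta\xi},\qquad g_\xi(z)=\sup\{\theta-z\alpha(\theta):\alpha(\theta)<\infty\},\quad z\ge0.
\end{equation}
Let $a_i$ and $g_i$ be these functions for the inter-arrival and service times at $i$. If $i$ has no arrivals, let $a_i(0)=0$ and $a_i=\infty$ elsewhere. Let $\mu_i\in[0,\infty)$ be the reciprocal of the mean service time.

Suppose that the scaled initial states satisfy an LDP with good rate function $I^0$. Then (A) holds with $a(\nu)=\sum_ia_i(\nu_i)$ and $r_i=\mathsf D(\cdot\|R_i)$. This follows from Lemma \ref{le:ren} for the renewal processes, Mogulskii's theorem \cite[Theorem 5.1.2]{DZ} for the routing, and independence. Assumption (A) also allows correlated arrival streams and routing that is not Bernoulli, such as round robin.

\subsection{Large deviations for the queue lengths and the flows}
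A \emph{control} is a triple $(\nu,\sigma,f)\in\R_+^K\times\R_+^K\times\R_+^{K\times(K+1)}$ of arrival rates, service rates and flow rates. Its departure rates, velocity and cost are
\begin{gather*}
d_i=\sum_{j=0}^Kf_{ij},\qquad v_i=\nu_i+\sum_{j=1}^Kf_{ji}-d_i,\\
c(\nu,\sigma,f)=\ell(\nu,\sigma)+\sum_{i:\,d_i>0}d_i\,r_i(f_i/d_i).
\end{gather*}
The function $c$ is convex and lower semicontinuous. A control is \emph{admissible at} $z\in\R_+^K$ if $d\le\sigma$, and $d_i=\sigma_i$ whenever $z_i>0$. Let $H(z,v)$ be the infimum of $c$ over the controls that are admissible at $z$ and have velocity $v$. Let $L(z,v,f)$ be the same infimum with $f$ fixed.

\begin{theorem}\label{th:Q}
Under \textup{(A)}, for either service rule, $\{Q_n\}$ satisfies an LDP in $\D(\R_+^K)$ with the good rate function
\[
I^Q(Q)=I^0(Q(0))+\int_0^\infty H(Q(t),\dot Q(t))\,dt
\]
for absolutely continuous $Q$, and $I^Q(Q)=\infty$ otherwise.
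\end{theorem}

A non-negative convex function $g_i$ that vanishes at $\mu_i$ satisfies $\inf_{s\ge d}g_i(s)=g_i(d)\one_{\{d>\mu_i\}}$. So $H$ reduces to the local rate function of \cite[Theorem 2.1]{Le} in the setting of that paper, and we also obtain the following.

\begin{corollary}\label{co:GJN}
Consider a generalized Jackson network with arbitrary routing laws $R_i$ and arbitrary inter-arrival and service time laws on $(0,\infty)$. Suppose that the scaled initial states satisfy an LDP with good rate function $I^0$. Then Theorem \ref{th:Q} holds, with
\[
H(z,v)=\inf\sum_{i=1}^K\Big(a_i(\nu_i)+g_i(d_i)\one_{\{z_i>0\text{ or }d_i>\mu_i\}}+d_i\mathsf D(p_i\|R_i)\Big).
\]
The infimum is over $\nu,d\in\R_+^K$ and $p_1,\dots,p_K\in\Delta$ such that $v_i=\nu_i+\sum_jd_jp_{ji}-d_i$ for all $i$.
\end{corollary}

\begin{remark}
Some assumption on the form of $I$ is needed. The appendix of \cite{Le} gives two deterministic sequences of networks with the same limit and different limiting queue lengths. Interlacing them gives primitives that satisfy an LDP and queue lengths that satisfy none.

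Positivity cannot be dropped from Corollary \ref{co:GJN} either. Suppose that an inter-arrival time vanishes with probability $p\in(0,1)$. With probability of order $p^n$, a batch of $n$ customers arrives at a positive time of order $1/n$ on the fluid scale. So $\{Q_n\}$ is not exponentially tight in $\D$.
\end{remark}

To state the result on flows we need the routing graph. By convexity we can fix $(\nu^\circ,\sigma^\circ)$ and $p_i^\circ$, in the domains of $\ell$ and $r_i$, whose supports contain the supports of all other points of these domains. We use the following terms.
\begin{itemize}
\item Station $i$ is a \emph{source} if $\nu_i^\circ>0$.
\item There is an \emph{arrow} $i\to j$, for $0\le j\le K$, if $\sigma_i^\circ p_{ij}^\circ>0$. Accessibility and cycles refer to these arrows. A station is accessible from itself, and a loop counts as a cycle.
\item A non-empty set $W$ of stations is \emph{closed} if $\sigma_i^\circ>0$ for all $i\in W$ and no arrow leaves $W$. A minimal closed set is a \emph{closed class}. The stations of a closed class are accessible from one another.
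\end{itemize}
A control of finite cost with $d\le\sigma$ has arrivals only at sources and flows only along arrows. For a generalized Jackson network, $i\to j$ means $R_{ij}>0$.

We say that an initial state $q$ satisfies \textbf{(C)} if both of the following hold.
\begin{enumerate}
\item[(C1)] Every closed set contains a station $i$ with $q_i>0$.
\item[(C2)] Every station on a cycle is accessible from a source or belongs to a closed class.
\end{enumerate}
For absolutely continuous $(Q,F)$ with $F(0)=0$, put
\[
I^{Q,F}(Q,F)=I^0(Q(0))+\int_0^\infty L(Q,\dot Q,\dot F)\,dt,
\]
and put $I^{Q,F}=\infty$ otherwise.

\begin{theorem}\label{th:F}
\textup{(i)} Assume \textup{(A)}, and that every $q$ with $I^0(q)<\infty$ satisfies \textup{(C)}. Then $\{(Q_n,F_n)\}$ satisfies an LDP with good rate function $I^{Q,F}$.

\textup{(ii)} Consider a Jackson network (standard service, exponential times) with deterministic scaled initial states converging to $q$. If $q$ does not satisfy \textup{(C)}, then the large deviation lower bound with $I^{Q,F}$ is false.
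\end{theorem}

Under the hypotheses of \cite{Le} there is no closed set and every station is accessible from a source, so (C) holds. The joint LDP for arrivals and departures proved there follows from (i) by contraction.

\section{Piecewise linear networks with prescribed behaviour}\label{s:pl}

Fix $q$ with $I^0(q)<\infty$. Let $V$ be the set of stations accessible from a source or from a station with $q_i>0$. Lemma \ref{le:V} shows that the other stations stay empty and exchange nothing with $V$.

Let $h>0$ and $t_k=kh$, and call $[t_k,t_{k+1}]$ \emph{step $k$}. Consider controls $(\nu^k,\sigma^k,f^k)$, $0\le k<m$, with departure rates $d^k$, velocities $v^k$ and finite costs $c^k$. Put $q^0=q$ and $q^{k+1}=q^k+hv^k$. We call this sequence a \emph{schedule} if for every $k$:
\begin{enumerate}
\item[(S1)] $q^{k+1}\ge0$, and the $k$th control is admissible at $q^{k+1}$;
\item[(S2)] $\sigma_i^k>0$ whenever $\sigma_i^\circ>0$, and $f_{ij}^k>0$ whenever $d_i^k>0$ and $i\to j$;
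\item[(S3)] $d_i^k=0$ for $i\notin V$, and $\sum_{i\in W}q_i^{k+1}>0$ for every closed $W\subset V$.
\end{enumerate}
Admissibility is required only at the end of each step. Note that $q^k$ vanishes off $V$.

\begin{proposition}\label{pr:force}
For every schedule and every $\eta>0$, there is a network $x$ with $I(x)\le I^0(q)+h\sum_kc^k+\eta$ and initial state $q$ that has the following property. Every $(Q,F)\in\Psi(x)$ satisfies, for $k<m$ and $t$ in step $k$,
\[
|Q(t)-q^k|\le h(|\nu^k|+2|\sigma^k|),\qquad
\sum_{i\in V}\Big|F_i(t)-h\sum_{l<k}f_i^l\Big|\le h|\sigma^k|.
\]
\end{proposition}

\begin{proof}
Put $p_i^k=f_i^k/d_i^k$ if $d_i^k>0$, and $p_i^k=p_i^\circ$ otherwise. We define continuous piecewise linear primitives by their slopes on $m$ successive intervals, indexed by $k$:
\begin{itemize}
\item $N$ has slope $\nu^k$ on an interval of length $h$;
\item $P_i$ has slope $p_i^k$ on an interval of length $hd_i^k$;
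\item $S_i$ has slope $\sigma_i^k$ on an interval of length $h$ under autonomous service, and of length $hd_i^k/\sigma_i^k\le h$ (with $0/0=0$) under standard service.
\end{itemize}
After that, these functions have slopes $\nu^\circ,p_i^\circ,\sigma_i^\circ$ on an interval of length $\eta'>0$, and then slopes $\lambda,R_i,\mu_i$ forever. The bound on $I(x)$ holds if $\eta'$ is small.

Put $D^k=h\sum_{l<k}d^l$. Then $P_i(D_i^k)=h\sum_{l<k}f_i^l$, and
\[
q_i^k=q_i+N_i(t_k)+\sum_{j\in V}P_{ji}(D_j^k)-D_i^k .
\]
Let $(Q,F)\in\Psi(x)$, with departures $D$. By Lemmas \ref{le:control} and \ref{le:V}, these paths are continuous, $Q$ vanishes off $V$, and no flow enters $V$ from the other stations. By monotonicity of $D$, it is enough to prove that $D_i(t_k)=D_i^k$ for all $i\in V$ and $k\le m$. Assume this for some $k<m$. For $i\in V$, both service rules give the following.
\begin{enumerate}
\item[(1)] If $d_i^k=\sigma_i^k$, then $D_i(t_{k+1})\le D_i^{k+1}$.
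\item[(2)] As long as $D_i\le D_i^{k+1}$, the function $D_i$ has slope $\sigma_i^k$ on every subinterval of step $k$ on which $Q_i>0$.
\end{enumerate}
This is immediate for autonomous service, and also when $\sigma_i^\circ=0$, since then $S_i=0$. In the remaining case, (S2) shows that $S_i$ is strictly increasing until it passes the level $D_i^m$. So $B_i(t_k)$ is the left end of the $k$th interval of $S_i$, and $B_i$ stays in that interval as long as $D_i\le D_i^{k+1}$. This gives (1) and (2).

\emph{No station is ahead of the schedule.} Let $W=\{j\in V:D_j(t_{k+1})>D_j^{k+1}\}$. For $j\in W$, (1) gives $d_j^k<\sigma_j^k$. Hence $\sigma_j^\circ>0$, and $q_j^{k+1}=0$ by (S1). Put
\[
\kappa_{ji}=P_{ji}(D_j(t_{k+1}))-P_{ji}(D_j^{k+1}).
\]
Then $\kappa_{ji}\le0$ for $j\in V\setminus W$. For $j\in W$ we have $\kappa_{ji}\ge0$, with strict inequality if $j\to i$, by (S2). Also $\sum_{i=0}^K\kappa_{ji}=D_j(t_{k+1})-D_j^{k+1}$. Summing the balance equations over $W$ gives
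\[
0\le\sum_{i\in W}\big(Q_i(t_{k+1})-q_i^{k+1}\big)\le-\sum_{j\in W}\sum_{i\notin W}\kappa_{ji},
\]
where the last sum includes $i=0$. So no arrow leaves $W$. If $W$ were not empty, it would be a closed set on which $q^{k+1}$ vanishes, contrary to (S3).

\emph{No station is behind the schedule.} On step $k$, let $\hat D$ and $\hat Q$ be the linear interpolations of $D^k,D^{k+1}$ and of $q^k,q^{k+1}$. We now know that $D_j\in[D_j^k,D_j^{k+1}]$ on this step, and $P_j$ is affine on that interval. Hence, for $i\in V$,
\begin{equation}\label{eq:lag}
\hat Q_i-Q_i=\sum_{j\in V}p_{ji}^k(\hat D_j-D_j)-(\hat D_i-D_i).
\end{equation}
Let $\delta_i\ge0$ be the maximum of $\hat D_i-D_i$ on the step, and let $W=\{i\in V:\delta_i>0\}$. For $i\in W$, let $\tau_i>t_k$ be the first time at which the maximum is attained. Then $Q_i(\tau_i)=0$. Otherwise, by (2), $\hat D_i-D_i$ would have slope $d_i^k-\sigma_i^k\le0$ just before $\tau_i$. So \eqref{eq:lag} gives $\hat Q_i(\tau_i)+\delta_i\le\sum_{j\in W}p_{ji}^k\delta_j$. Summing over $W$,
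\[
\sum_{i\in W}\hat Q_i(\tau_i)+\sum_{j\in W}\delta_j\sum_{i\notin W}p_{ji}^k\le0 .
\]
Each $j\in W$ has $d_j^k>0$, so by (S2) the set $W$ is closed or empty. Moreover $\hat Q_i(\tau_i)=0$ for $i\in W$. Since $\tau_i>t_k$, this forces $q_i^{k+1}=0$. By (S3), $W$ is empty. Thus $D_i(t_{k+1})=D_i^{k+1}$ for all $i\in V$.
\end{proof}

\section{Sample path large deviations}\label{s:ldp}

A \emph{trajectory} is an absolutely continuous path $Q\ge0$ together with a measurable control $(\nu,\sigma,f)(t)$. We require that for a.e.\ $t$ the control be admissible at $Q(t)$ and have velocity $\dot Q(t)$, and that $\int_0^\infty c\,dt<\infty$. The control is locally integrable because $\ell$ is superlinear. The \emph{flows} of the trajectory are $F(t)=\int_0^tf\,ds$.

In Sections \ref{s:constr} and \ref{s:flows} we fix $T>0$ and a trajectory with $Q(0)=q$ and with $f_i=0$ for $i\notin V$.

\subsection{Construction of the approximating networks}\label{s:constr}
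Let $0<\eps\le1/2$ and $h=T/m\le1$. Choose $M_1,\dots,M_K\in\Delta$ with $r_i(M_i)<\infty$. These vectors will route the excess departures.

Let $\bar\nu^k,\bar\sigma^k,\bar f^k,\bar d^k$ be the averages of $\nu,\sigma,f,d$ over step $k$. Put $\bar p_i^k=\bar f_i^k/\bar d_i^k$, or $\bar p_i^k=p_i^\circ$ if $\bar d_i^k=0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
h\,c(\bar\nu^k,\bar\sigma^k,\bar f^k)\le\int_{t_k}^{t_{k+1}}c\,dt .
\end{equation}
In particular $r_i(\bar p_i^k)<\infty$. Define
\[
\nu^k=(1-\eps)\bar\nu^k+\eps\nu^\circ,\qquad
\sigma^k=(1-\eps)\bar\sigma^k+\eps\sigma^\circ,\qquad
e^k=(1-\eps)\bar d^k .
\]
The vector $e^k$ holds the planned departure rates, and
\begin{equation}\label{eq:slack}
\sigma^k-e^k=(1-\eps)(\bar\sigma^k-\bar d^k)+\eps\sigma^\circ\ge\eps\sigma^\circ .
\end{equation}
If station $j$ has departure rate $z\ge0$ during step $k$, we split that rate according to
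\[
\varphi_j^k(z)=(1-h)\big[\min(z,e_j^k)\,\bar p_j^k+(z-e_j^k)^+M_j\big]+hz\,p_j^\circ .
\]
The coordinates of $\varphi_j^k(z)$ are continuous and non-decreasing in $z$, and they sum to $z$. Given $q^k\ge0$, let $d^k$ be the least non-negative solution of
\begin{equation}\label{eq:fix}
d_i^k=\min\Big\{\sigma_i^k,\ \frac{q_i^k}{h}+\nu_i^k+\sum_{j=1}^K\varphi_{ji}^k(d_j^k)\Big\},\qquad1\le i\le K.
\end{equation}
It is the increasing limit of the iterates started from $0$. Set $f_j^k=\varphi_j^k(d_j^k)$. This defines the $k$th control, and hence $q^{k+1}$.

We compare the result with the given trajectory through
\[
y^k=d^k-e^k,\qquad u^k=q^k-(1-\eps)Q(t_k).
\]
Let $y(t)$ be the step function equal to $y^k$ on $[t_k,t_{k+1})$. Note that $h\sum_k|\sigma^k|$ is bounded uniformly in $h$ and $\eps$. The terms $O(h)$ below are uniform in $\eps$.

\begin{lemma}\label{le:sched}
These controls form a schedule, and
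\[
h\sum_kc^k\le\int_0^Tc\,dt+\eps T\ell(\nu^\circ,\sigma^\circ)+\sum_ir_i(M_i)\int_0^Ty_i^+dt+O(h).
\]
\end{lemma}

\begin{proof}
By convexity, $\ell(\nu^k,\sigma^k)\le\ell(\bar\nu^k,\bar\sigma^k)+\eps\ell(\nu^\circ,\sigma^\circ)$, and the routing cost of station $i$ is at most
\[
\bar d_i^k\,r_i(\bar p_i^k)+(y_i^k)^+r_i(M_i)+hd_i^k\,r_i(p_i^\circ).
\]
With \eqref{eq:jensen}, this gives the bound.

Property (S1) follows from \eqref{eq:fix}. Property (S2) follows from $\sigma^k\ge\eps\sigma^\circ$ and $f_j^k\ge hd_j^kp_j^\circ$. All sources lie in $V$, and no arrow leads from $V$ to a station outside $V$. So, by induction on $k$, the iterates that define $d^k$ vanish off $V$, and so does $q^{k+1}$.

It remains to consider closed sets. For $k=0$, the second argument of the minimum in \eqref{eq:fix} is positive at the sources and at the stations with $q_i>0$. If it is positive at $j$ and $j\to i$, then $d_j^0>0$ and $f_{ji}^0>0$. Hence $f^0$ is positive on every arrow that starts in $V$. A closed set $W\subset V$ contains a source, or contains a station with $q_i>0$, or is entered by an arrow from $V\setminus W$. No flow leaves $W$. Therefore $\sum_{i\in W}q_i^k$ is positive for $k=1$ and non-decreasing in $k$.
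\end{proof}

\begin{lemma}\label{le:track}
For fixed $\eps$,
\[
\limsup_{h\to0}\max_{k\le m}|u^k|\le\eps\big(|q|+T|\nu^\circ|+2T|\sigma^\circ|\big).
\]
\end{lemma}

\begin{proof}
The definition of $\varphi_j^k$ gives
\begin{equation}\label{eq:fdiff}
\big|f_j^k-e_j^k\bar p_j^k-(y_j^k)^+M_j+(y_j^k)^-\bar p_j^k\big|\le2h\sigma_j^k .
\end{equation}
Subtracting the balance equation of $(1-\eps)Q$ from that of the schedule, we get
\begin{equation}\label{eq:id}
u_i^{k+1}+hy_i^k=u_i^k+h\eps\nu_i^\circ+h\sum_j\big((y_j^k)^+M_{ji}-(y_j^k)^-\bar p_{ji}^k\big)+h\omega_i^k,
\end{equation}
with $|\omega^k|\le2h|\sigma^k|$. Since $M_j$ and $\bar p_j^k$ are probability vectors,
\begin{equation}\label{eq:l1}
|u^{k+1}+hy^k|\le|u^k|+h\eps|\nu^\circ|+h|y^k|+h|\omega^k| .
\end{equation}
For real numbers $s$ and $s'$, we have $|s|+|s'|=|s+s'|+2\min(|s|,|s'|)\one_{\{ss'<0\}}$. So we examine when $u_i^{k+1}$ and $y_i^k$ have opposite signs.

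If $y_i^k<0$, then $d_i^k<\sigma_i^k$ by \eqref{eq:slack}, so $q_i^{k+1}=0$ and $u_i^{k+1}\le0$. Opposite signs thus require $y_i^k>0>u_i^{k+1}$. In that case
\[
|u_i^{k+1}|\le Q_i(t_{k+1}),\qquad y_i^k\le\bar\sigma_i^k-\bar d_i^k+\eps\sigma_i^\circ .
\]
Let $b_i^k=Q_i(t_{k+1})$ if $Q_i$ has a zero in step $k$. Otherwise let $b_i^k=0$, and note that then $\bar\sigma_i^k=\bar d_i^k$. In both cases $\min(|u_i^{k+1}|,hy_i^k)\le b_i^k+h\eps\sigma_i^\circ$. The term $h|y^k|$ now cancels in \eqref{eq:l1}, leaving
\[
|u^{k+1}|\le|u^k|+h\eps(|\nu^\circ|+2|\sigma^\circ|)+h|\omega^k|+2|b^k| .
\]
We have $u^0=\eps q$ and $h\sum_k|\omega^k|=O(h)$. Let $Z_i$ be the closed set of zeros of $Q_i$ in $[0,T]$. Integrating $\dot Q_i$ from the last zero in each step gives
\[
\sum_kb_i^k\le\int_0^T|\dot Q_i(t)|\,\one_{\{0<\operatorname{dist}(t,Z_i)\le h\}}\,dt,
\]
which tends to $0$ with $h$ by dominated convergence.
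\end{proof}

\subsection{Approximation of the flows}\label{s:flows}
This subsection is needed only for Theorem \ref{th:F}.

\begin{lemma}\label{le:flows}
Suppose that $q$ satisfies \textup{(C)}, and take $M_i=p_i^\circ$. There is a sequence of pairs $(\eps,h)\to(0,0)$ along which $\max_k|u^k|\to0$ and $\int_0^T|y|\,dt\to0$.
\end{lemma}

\begin{proof}
No flow leaves a closed set. By (C1), at all times $t$,
\begin{equation}\label{eq:mass}
\text{every closed set contains a station with }Q_i(t)>0 .
\end{equation}

\emph{The negative part of $y$.} Fix $\eps$ and put $A=1+|q|+T|\nu^\circ|+2T|\sigma^\circ|$. By Lemma \ref{le:track}, $\max_k|u^k|\le A\eps$ for small $h$. Let
\[
G_\eps=\{t\le T:\ 0<Q_i(t)\le4A\eps\text{ for some }i\}.
\]
Let $t\in(0,T)\setminus G_\eps$ be a Lebesgue point of the control at which $Q$ is differentiable. We claim that $y^-(t)\to0$ as $h\to0$.

Let $k$ be such that $t\in[t_k,t_{k+1})$, and let $E=\{i:Q_i(t)=0\}$. As $h\to0$, the vectors $\sigma^k$ and $y^k$ stay bounded, and $\omega^k\to0$.

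For $i\notin E$ and small $h$, we have $q_i^{k+1}\ge Q_i(t_{k+1})/2-A\eps>0$. Hence $d_i^k=\sigma_i^k$ and $y_i^k\ge\eps\sigma_i^\circ$. For $i\in E$ we have $\dot Q_i(t)=0$, so $u_i^k\ge-Q_i(t_k)=o(h)$. Either $d_i^k=\sigma_i^k$, and again $y_i^k\ge\eps\sigma_i^\circ$, or $u_i^{k+1}\le0$, and \eqref{eq:id} bounds $y_i^k$ from below.

Thus any limit point $(w,p)$ of $(y^k,\bar p^k)$ satisfies $w_i\ge\eps\sigma_i^\circ$ for $i\notin E$, and
\begin{equation}\label{eq:w}
w_i\ge\min\Big\{\eps\sigma_i^\circ,\ \beta_i-\sum_jw_j^-p_{ji}\Big\}\quad(i\in E),
\qquad\beta_i:=\eps\nu_i^\circ+\sum_jw_j^+p_{ji}^\circ .
\end{equation}
Let $W=\{i:w_i<0\}\subset E$. Summing \eqref{eq:w} over $W$ gives
\[
\sum_{i\in W}\beta_i+\sum_{j\in W}w_j^-\sum_{i\notin W}p_{ji}\le0 .
\]
So $\beta=0$ on $W$, and $p_j$ is supported in $W$ for $j\in W$. For such $j$ we have $\sigma_j^\circ>0$, and the support of $p_j$ lies in that of $p_j^\circ$. Hence $W$ contains a cycle unless it is empty.

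Call a station \emph{supplied} if $i\notin E$ or $\beta_i>0$. Sources are supplied, and no supplied station lies in $W$. Suppose that $i$ is supplied and has an arrow to a station $i'$. Then $\sigma_i^\circ>0$ and $\sum_jw_j^-p_{ji}=0$, so $w_i>0$. Hence $\beta_{i'}>0$, and $i'$ is supplied. By (C2) and \eqref{eq:mass}, every station on a cycle is therefore supplied. So $W$ is empty, which proves the claim.

We have $(y^k)^-\le\bar d^k$, and the step functions with values $\bar d^k$ converge to $d$ in $L^1[0,T]$. Therefore
\[
\limsup_{h\to0}\int_0^T|y^-|\,dt\le\int_{G_\eps}|d|\,dt .
\]
The sets $G_\eps$ decrease to the empty set as $\eps\downarrow0$. So we can choose a sequence $(\eps,h)\to(0,0)$ along which $\max_k|u^k|\to0$ and $\int_0^T|y^-|\,dt\to0$.

\emph{The positive part of $y$.} By \eqref{eq:slack}, along this sequence $y^+$ is dominated by functions that converge to $\sigma-d$ in $L^1[0,T]$. Hence $y^+$ is weakly relatively compact in $L^1$, and any weak limit point $w$ satisfies $0\le w\le\sigma-d$. Summing \eqref{eq:id} over $k$ shows that, for every $t\le T$,
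\[
\int_0^t\Big(y_i^+-\sum_jy_j^+p_{ji}^\circ\Big)ds\to0 .
\]
So $w_i=\sum_jw_jp_{ji}^\circ$ a.e. Fix such a time and let $W=\{i:w_i>0\}$. Summing over $W$ shows that no arrow leaves $W$. On $W$ we have $\sigma_i>d_i$, so $\sigma_i^\circ>0$ and $Q_i=0$. By \eqref{eq:mass}, $W$ is empty. Thus $y^+$ tends weakly to $0$. Being non-negative, it tends to $0$ in $L^1$.
\end{proof}

\subsection{Large deviations results}

\begin{proof}[Proof of Theorem \ref{th:Q}]
We apply Proposition \ref{pr:contr} to the map $x\mapsto\{Q:(Q,F)\in\Psi(x)\text{ for some }F\}$, with $J=I^Q$. Conditions (a) and (b) follow from Lemmas \ref{le:usc} and \ref{le:control}.

For (c), let $I^Q(Q)<\infty$. The constraints defining $H$ and $L$ are closed, and the level sets of $c$ in $\{d\le\sigma\}$ are compact. So $H$ and $L$ are lower semicontinuous, and the infima are attained when finite. By the measurable selection theorem for minimizers \cite[Theorem 14.37]{RW}, $Q$ is the path of a trajectory with $I^0(q)+\int_0^\infty c\,dt=I^Q(Q)$, where $q=Q(0)$. By Lemma \ref{le:V}, we may replace $f_i$ by $0$ for $i\notin V$. This leaves $Q$ unchanged and does not increase the cost.

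Fix a tube around $Q$, with horizon $T$, and fix $\eta>0$. Carry out the construction of Section \ref{s:constr} with $M_i=R_i$. Since $r_i(R_i)=0$, the term containing $y^+$ in Lemma \ref{le:sched} vanishes. Also, $\max_kh(|\nu^k|+2|\sigma^k|)\to0$ as $h\to0$, because $\nu$ and $\sigma$ are locally integrable. Choose $\eps$ small and then $h$ small. Lemmas \ref{le:sched} and \ref{le:track} and Proposition \ref{pr:force} give a network $x$ with $I(x)\le I^Q(Q)+\eta$, all of whose queue length processes lie in the tube. This is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:F}\,\textup{(i)}]
We apply Proposition \ref{pr:contr} to $\Psi$, with $J=I^{Q,F}$. Conditions (a) and (b) hold as before. If $I^{Q,F}(Q,F)<\infty$, measurable selection gives a trajectory with path $Q$, flows $F$ and $I^0(q)+\int_0^\infty c\,dt=I^{Q,F}(Q,F)$. By (C) and Lemma \ref{le:V}, the flows from stations outside $V$ vanish. This holds for the trajectory, and also for every solution of a network with finite rate and initial state $q$.

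Take $M_i=p_i^\circ$ and the sequence given by Lemma \ref{le:flows}. By Lemma \ref{le:sched}, $\limsup h\sum_kc^k\le\int_0^Tc\,dt$. By \eqref{eq:fdiff},
\[
h\sum_k|f^k-\bar f^k|\le\eps\int_0^T|d|\,dt+\int_0^T|y|\,dt+O(h)\to0 .
\]
So $q^k-Q(t_k)$ and $h\sum_{l<k}f^l-F(t_k)$ tend to $0$ uniformly in $k$. Proposition \ref{pr:force} now gives (c).
\end{proof}

Part (ii) is proved in Section \ref{s:ex}.

\section{Appendix}

\subsection{Properties of the map $\Psi$}
The first lemma is of the same kind as the upper semicontinuity result of \cite{Ma09}.

\begin{lemma}\label{le:usc}
Let $x_k\to x$ with $I(x)<\infty$, and let $(Q_k,F_k)\in\Psi(x_k)$. Then a subsequence of $\{(Q_k,F_k)\}$ converges locally uniformly to a point of $\Psi(x)$.
\end{lemma}

\begin{proof}
Since $x$ is continuous, $x_k\to x$ locally uniformly. Under autonomous service, the increments of $D_k$ are non-negative and bounded by those of $S_k$. Under standard service, the functions $B_k$ are $1$-Lipschitz. So, along a subsequence, $D_k$ (and $B_k$) converge locally uniformly to continuous limits. Then $F_k$ and $Q_k$ converge locally uniformly, and \eqref{eq:bal} passes to the limit, as does $D_i=S_i\circ B_i$ under standard service. If the limit $Q_i$ is positive on a compact interval, so is its $k$th approximation for large $k$. Hence the limits of the idleness processes are idleness processes.
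\end{proof}

\begin{lemma}\label{le:control}
If $I(x)<\infty$ and $(Q,F)\in\Psi(x)$, then $Q$ is the path of a trajectory with flows $F$ and with $I^0(q)+\int_0^\infty c\,dt\le I(x)$.
\end{lemma}

\begin{proof}
Under either rule $D$ is absolutely continuous, and hence so are $F$ and $Q$. Put $\nu=\dot N$ and $f=\dot F$, so that $d=\dot D$. The chain rule and the change of variables formula for monotone absolutely continuous functions give
\[
\int_0^\infty d_i\,r_i(\dot P_i(D_i))\,dt\le\int_0^\infty r_i(\dot P_i)\,dt,
\]
and the left side is the routing cost of station $i$.

Under autonomous service, take $\sigma=\dot S$. Under standard service, take $\sigma_i=d_i+(1-\dot B_i)\mu_i$. Since $d_i=\dot B_i\,\dot S_i(B_i)$ and $g_i(\mu_i)=0$, convexity gives $g_i(\sigma_i)\le\dot B_i\,g_i(\dot S_i(B_i))$. Hence $\int g_i(\sigma_i)\,dt\le\int g_i(\dot S_i)\,dt$. In both cases $\sigma_i\ge d_i$, with equality a.e.\ on $\{Q_i>0\}$.
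\end{proof}

\begin{lemma}\label{le:V}
Along a trajectory started at $q$, the stations outside $V$ stay empty, receive no flow from $V$, and send no flow to $V\cup\{0\}$. If $q$ satisfies \textup{(C)}, they carry no flow at all.
\end{lemma}

\begin{proof}
These stations start empty, are not sources, and receive no arrow from $V$. So their total content is minus the total flow that they have sent to $V\cup\{0\}$, and both must vanish. Consequently, for a.e.\ $t$, the flow among them is a circulation along arrows. A non-zero circulation contains a cycle. Under (C), every station on a cycle lies in $V$.
\end{proof}

\subsection{Renewal processes}
Under an exponential moment condition, the next lemma is due to Puhalskii \cite{Pu95}. We include a proof because we need it for arbitrary laws.

\begin{lemma}\label{le:ren}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ copies of $\xi\in(0,\infty)$. Put $C(t)=\max\{k:\xi_1+\dots+\xi_k\le t\}$ and $C_n(t)=C(nt)/n$. The function $g=g_\xi$ of \eqref{eq:g} is non-negative, convex and lower semicontinuous, and it vanishes at $1/\E\xi$. The sequence $\{C_n\}$ satisfies an LDP with good rate function $\int_0^\infty g(\dot z)\,dt$ for absolutely continuous non-decreasing $z$ with $z(0)=0$, and $\infty$ otherwise.
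\end{lemma}

\begin{proof}
The stated properties of $g$ follow from its definition and Jensen's inequality. Since $\alpha(\theta)\to-\infty$ as $\theta\to-\infty$, the function $g$ is superlinear. So the stated functional is a good rate function. For continuous non-decreasing $z$ with $z(0)=0$, it equals the supremum over $0=t_0<\dots<t_m$ of
\[
\sum_k(t_k-t_{k-1})\,g\Big(\frac{z(t_k)-z(t_{k-1})}{t_k-t_{k-1}}\Big)
\]
(see the proof of \cite[Lemma 5.1.6]{DZ}).

Restart the process at the first renewal after $ns$. Chernoff's bound gives
\[
\Prob\big(C_n(s+\delta)-C_n(s)>\gamma\big)\le\exp\big(n+\lfloor n\gamma\rfloor\,\alpha(-1/\delta)\big).
\]
Hence $\{C_n\}$ is exponentially tight, and every subsequential rate function is infinite off the continuous paths \cite[Theorems 4.1 and 4.13]{FK}. It remains to estimate the probabilities of thin tubes around a continuous non-decreasing path $z$ with $z(0)=0$.

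\emph{Upper bound.} Fix $0=t_0<\dots<t_m$, numbers $\theta_k$ with $\alpha(\theta_k)<\infty$, and integers $0=j_0\le\dots\le j_m$. Give the index $l$ the weight $\theta^{(l)}=\theta_k$ if $j_{k-1}+1<l\le j_k$. Give the indices $j_0+1,\dots,j_m+1$ the weight $\max(0,\theta_1,\dots,\theta_m)$.

Suppose that $C(nt_k)=j_k$ for all $k$. The first $j_m+1$ renewal intervals then cover $[0,nt_m]$, and those with $j_{k-1}+1<l\le j_k$ lie in $[nt_{k-1},nt_k]$. Hence
\[
\sum_{l\le j_m+1}\theta^{(l)}\xi_l\ge n\sum_k\theta_k(t_k-t_{k-1}).
\]
By Markov's inequality, this event has probability at most
\[
A\exp\Big(-\sum_k\big[n\theta_k(t_k-t_{k-1})-\alpha(\theta_k)(j_k-j_{k-1})\big]\Big),
\]
where $A$ depends only on the $\theta_k$. Sum over the $O(n^m)$ choices with $|j_k/n-z(t_k)|<\gamma$. Let $n\to\infty$ and then $\gamma\to0$, and optimize over the $\theta_k$ and $t_k$.

\emph{Lower bound.} For $s>0$ we have $g(s)=s\alpha^*(1/s)$, where $\alpha^*$ is the Legendre transform of $\alpha$. In particular $g(s^\circ)<\infty$ if $1/s^\circ$ is a positive point of the support of $\xi$.

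Let $z$ have finite cost, and fix $T$. On $[0,T+1]$, replace $z(t)$ by $(1-\eps)z^h(t)+\eps s^\circ t$, where $z^h$ is the polygonal interpolation with mesh $h$. The new slopes $s_k$ are positive. By convexity, the cost increases by at most $\eps(T+1)g(s^\circ)$.

Split the $\xi_l$ into consecutive blocks of sizes $\lfloor nhs_k\rfloor$. By Cram\'er's theorem, which on $\R$ needs no moment assumption \cite[Theorem 2.2.3]{DZ}, all the block sums are within $\gamma n$ of $nh$ with probability at least $\exp(-nh\sum_kg(s_k)-o(n))$. Choose $\eps$ and $h$ small, and then $\gamma$ small. On this event, by monotonicity, $C_n$ lies in any prescribed tube around $z$ with horizon $T$.
\end{proof}

\subsection{A counterexample: proof of Theorem \ref{th:F}\,(ii)}\label{s:ex}
Let $\lambda_i\ge0$ and $\mu_i>0$ be the arrival and service rates, and put $\mu_*=\min_i\mu_i$. Here $g_i$ is finite on $\R_+$, $g_i(0)=\mu_i$ and $a_i(0)=\lambda_i$. We choose a set $W$ of stations and a cycle in $W$ as follows.

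If (C1) fails, let $W$ be a closed set on which $q$ vanishes. It contains a cycle, and no customer can leave it.

Otherwise (C2) fails at some station $i_0$ on a cycle. Let $W$ be the set of stations from which $i_0$ is accessible. It contains the cycle, and no customer can enter it. Some chain of arrows from $i_0$ leaves $W$, since otherwise $i_0$ would belong to a closed class. So there is such a chain from every station of $W$.

For $\tau>0$, we define a trajectory with no arrivals on $[0,\tau+2]$.
\begin{itemize}
\item On $[0,1]$, in the first case, a unit flow runs around the cycle. In the second case, the content of each station of $W$ is carried out of $W$ at constant rate along a chain of arrows. In both cases $Q(1)$ vanishes on $W$.
\item On $[1,\tau+1]$ all flows vanish. This costs $\beta=\sum_i\lambda_i+\sum_{i:Q_i(1)>0}\mu_i$ per unit time.
\item On $[\tau+1,\tau+2]$, a unit flow runs around the cycle.
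\end{itemize}
Afterwards we continue at zero cost. This is possible because the rate function of Theorem \ref{th:Q}, for a network started at $Q(\tau+2)$, has a zero. Thus $I^{Q,F}(Q,F)\le c_0+\beta\tau$, where $c_0<\infty$ does not depend on $\tau$.

Suppose that $(Q_n,F_n)$ lies in the tube of small width $\gamma$ and horizon $\tau+2$ around $(Q,F)$. Then $W$ is occupied throughout $[1,\tau+1]$. In the first case, a service took place in $W$ before time $1$, and nobody leaves $W$. In the second case, a service takes place in $W$ after time $\tau+1$, and nobody enters $W$. The stations with $Q_i(1)>0$ lie outside $W$ and are also occupied.

So on $[1,\tau+1]$, arrivals and service completions have total intensity at least $n(\beta+\mu_*)$. Yet at most $A\gamma n$ of them occur, where $A$ depends only on $K$. For a counting process $\mathcal N$ with compensator $\Lambda$ and $\theta>0$, the process $\exp(-\theta\mathcal N+(1-e^{-\theta})\Lambda)$ is a supermartingale. The tube therefore has probability at most
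\[
\exp\big(n\theta A\gamma-n(1-e^{-\theta})(\beta+\mu_*)\tau\big).
\]
Take $\tau>c_0/\mu_*$, then $\theta$ large, then $\gamma$ small. The exponential decay rate of this probability is then strictly larger than $I^{Q,F}(Q,F)$, so the lower bound fails. \qed

\begin{thebibliography}{99}
\bibitem{AD} R.~Atar and P.~Dupuis. Large deviations and queueing networks: methods for rate function identification. \emph{Stochastic Process. Appl.}, 84:255--296, 1999.
\bibitem{CM} H.~Chen and A.~Mandelbaum. Discrete flow networks: bottleneck analysis and fluid approximations. \emph{Math. Oper. Res.}, 16:408--446, 1991.
\bibitem{CT} M.~G. Crandall and L.~Tartar. Some relations between nonexpansive and order preserving mappings. \emph{Proc. Amer. Math. Soc.}, 78:385--390, 1980.
\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.
\bibitem{DE} P.~Dupuis and R.~S. Ellis. The large deviation principle for a general class of queueing systems I. \emph{Trans. Amer. Math. Soc.}, 347:2689--2751, 1995.
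\bibitem{FK} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.
\bibitem{Ga} J.~Garcia. An extension of the contraction principle. \emph{J. Theoret. Probab.}, 17:403--434, 2004.
\bibitem{IR} I.~Ignatiouk-Robert. Large deviations of Jackson networks. \emph{Ann. Appl. Probab.}, 10:962--1001, 2000.
\bibitem{Le} M.~Lelarge. Sample path large deviations for queueing networks with Bernoulli routing. arXiv:math/0602130, 2006.
\bibitem{Ma04} K.~Majewski. Large deviation bounds for single class queueing networks and their calculation. \emph{Queueing Syst.}, 48:103--134, 2004.
\bibitem{Ma09} K.~Majewski. Functional continuity and large deviations for the behavior of single-class queueing networks. \emph{Queueing Syst.}, 61:203--241, 2009.
\bibitem{Pu95} A.~A. Puhalskii. Large deviation analysis of the single server queue. \emph{Queueing Syst.}, 21:5--66, 1995.
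\bibitem{Pu07} A.~A. Puhalskii. The action functional for the Jackson network. \emph{Markov Process. Related Fields}, 13:99--136, 2007.
\bibitem{Pu25} A.~A. Puhalskii. On large queue lengths in generalised Jackson networks. arXiv:2512.19098, 2025.
\bibitem{Pu26} A.~A. Puhalskii. Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks. arXiv:2611.12283, 2026.
\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.
\end{thebibliography}

\end{document}
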